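# A short construction of the Jost solutions of the Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Y. Wu's theorem on the existence, uniqueness and regularity of Jost solutions for the Benjamin–Ono Lax operator, with no smallness assumption on the potential. The difficulty is to exclude homogeneous solutions at positive energy. The usual route proves that such a solution decays and then rules out embedded eigenvalues. We replace both steps by one Plancherel identity and Fatou's lemma. The same argument also shortens the proof of Wu's low-energy asymptotics.

## 1. Introduction

### The theorem

Write $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $e_\xi(x)=e^{ix\xi}$, $w(x)=1+|x|$, and $L^p_r=\{f:w^rf\in L^p(\mathbb R)\}$. Let $C_+$ be the Fourier multiplier $\mathbf 1_{\xi>0}$, and let $\mathbb H^+=C_+L^2$. Throughout,

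$$s>s_1>\tfrac12,\qquad u\in L^2_s\ \text{ is real},\qquad X=L^\infty_{-(s-s_1)},\qquad 0<\gamma<\min\{1,\ s-s_1,\ s_1-\tfrac12\}.$$

Let $\Omega$ be $\mathbb C\setminus[0,\infty)$ together with the boundary points $\lambda\pm0i$, $\lambda>0$. Neighbourhoods of these boundary points are half-discs.

For $k\in\mathbb C\setminus[0,\infty)$ define $G_k\in L^2$ by $\widehat{G_k}=\mathbf 1_{\xi>0}/(\xi-k)$. For $k=\lambda\pm i\varepsilon$ with $\lambda,\varepsilon>0$,

$$G_k(x)=\pm i e^{ikx}\mathbf 1_{\pm x>0}-\frac1{2\pi}\int_{-\infty}^0\frac{e^{ix\xi}}{\xi-k}\,d\xi. \tag{1}$$

Setting $\varepsilon=0$ in (1) defines $G_{\lambda\pm0i}$. As $\varepsilon\downarrow0$, the first term converges boundedly and the second converges in $L^2$. Hence, for $f\in L^1\cap L^2$,

$$G_k*f\in L^\infty\quad(k\in\Omega),\qquad G_{\lambda\pm i\varepsilon}*f\to G_{\lambda\pm0i}*f\ \text{ pointwise}. \tag{2}$$

The Lax operator is $L_u\varphi=-i\varphi'-C_+(u\varphi)$, acting in $\mathbb H^+$ with domain $H^1\cap\mathbb H^+$. The kernel $u(x)G_{-1}(x-y)$ is square integrable, so $L_u$ is a symmetric, relatively compact perturbation of $L_0$. By Weyl's theorem it is self-adjoint with essential spectrum $[0,\infty)$. In particular, its resolvent set $\rho(L_u)$ lies in $\mathbb C\setminus[0,\infty)$.

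Put $T_k\varphi=G_k*(u\varphi)$.

**Theorem A** (Wu [12, Theorem 3.5]). *For every $k\in\rho(L_u)\cup(\mathbb R^+\pm0i)$ and every $\lambda>0$, the equations*

$$m_1=1+T_km_1,\qquad m_e=e_\lambda+T_{\lambda\pm0i}\,m_e \tag{3}$$

*have unique solutions $m_1(k)$ and $m_e(\lambda\pm0i)$ in $X$. These solutions belong to $L^\infty$. As an $X$-valued function, $m_1$ is analytic on $\rho(L_u)$ and locally $\gamma$-Hölder on $\rho(L_u)\cup(\mathbb R^+\pm0i)$. The $X$-valued functions $\lambda\mapsto m_e(\lambda\pm0i)$ are locally $\gamma$-Hölder on $(0,\infty)$.*

This is the full statement in [12], where the Hölder exponent is left unspecified.

### Previous work

The Jost solutions were introduced by Fokas and Ablowitz [5]. Coifman and Wickerhauser [4] developed a rigorous theory for small data.

Wu proves Theorem A by the Fredholm alternative. The main task is to show that $\varphi=T_{\lambda\pm0i}\varphi$ forces $\varphi=0$. The argument has the three steps familiar from Agmon's work [1]:

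1. A symmetry computation gives $\widehat{u\varphi}(\lambda)=0$.
2. Pointwise kernel bounds and a bootstrap give $|\varphi|\le Cw^{-r}$ for some $r>\frac12$. Thus $\varphi$ is an eigenfunction.
3. A virial argument, justified by a Littlewood–Paley decomposition, gives Wu's identity $|\int u\varphi|^2=-2\pi\lambda\|\varphi\|_2^2$.

The identity first appeared in [11]. Sun [10] weakened its hypotheses, and Badreddine, Killip and Vişan [2] proved it for all $u\in H^r$, $r>-\frac12$. These results concern $L^2$ eigenfunctions, so they apply only once step 2 is done. For the related Calogero–Moser operator, Frank and Read [6] likewise prove square integrability first, by a Grönwall argument.

Blackstone, Gassot, Gérard and Miller [3] construct $m_e$ for $u\in L^2_1$, and their construction is used in the proof of soliton resolution [7]. A recent preprint of Pan and Tian [9, Lemma 5.4] constructs $m_e$ in the larger class $H^r\cap L^1$, $r>-\frac12$, by a reduction to the form domain of $L_u$. These two statements differ from Theorem A, and I have not compared their proofs with mine line by line. The comparison below is with [12].

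### What is new

The new contribution is the proof.

* **One lemma replaces steps 1–3.** Lemma 3 obtains $\int|\varphi|^2\le0$ directly, without knowing beforehand that the integral is finite. It needs no vanishing of $\widehat{u\varphi}(\lambda)$, no decay estimate and no theorem about eigenvalues. It replaces Lemmas 3.3, 3.4 and 4.3 of [12].
* **One formula gives the properties of $T_k$.** The operator is the Cauchy integral of a Hölder family of rank-one operators. This gives compactness, analyticity and Hölder continuity together. It replaces Lemma 3.2 of [12] and the kernel estimates in the proof of Theorem 3.5 there.

Sections 2–4 are the complete proof. Beyond elementary Fourier analysis, they use only the Fredholm alternative: if $T$ is compact on a Banach space and $I-T$ is injective, then $I-T$ is boundedly invertible. Section 5 is a supplement on $k\to0$. I do not revisit the scattering relations or the large-$k$ expansions of [12].

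Several ingredients are borrowed. Identity (8) below is a finite-difference version of Wu's virial identity. Frequency shifts are used for operators of this type by Sun [10] and by Gérard and Lenzmann [8]. Combining the Fejér kernel with Fatou's lemma is a classical device. Cauchy integrals of Hölder operator families are standard in the Friedrichs–Faddeev model; see [13].

## 2. The operators $T_k$

We include the usual short proof of the Plemelj–Privalov lemma.

**Lemma 1.** *Let $b$ be a compactly supported $\gamma$-Hölder function from $\mathbb R$ to a Banach space. Then $\Phi(k)=\int b(\xi)(\xi-k)^{-1}d\xi$ is $\gamma$-Hölder on each half-plane $\pm\operatorname{Im}k>0$, and so has a $\gamma$-Hölder extension to the closure of each.*

*Proof.* Since $\int_{\mathbb R}(\xi-k)^{-2}d\xi=0$,

$$\|\Phi'(k)\|=\left\|\int_{\mathbb R}\frac{b(\xi)-b(\operatorname{Re}k)}{(\xi-k)^2}\,d\xi\right\|\le C|\operatorname{Im}k|^{\gamma-1}.$$

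For $k,k'$ in the same half-plane put $d=|k-k'|$. Integrating $\Phi'$ along the polygon $k,\ k\pm id,\ k'\pm id,\ k'$ gives $\|\Phi(k)-\Phi(k')\|\le Cd^\gamma$. ∎

Let $Y=L^\infty_{-\gamma}$, and let $\mathcal K$ be the Banach space of compact operators from $X$ to $Y$. Since $Y$ embeds in $X$, these operators are also compact on $X$.

**Lemma 2.** *The map $k\mapsto T_k$ takes $\Omega$ into $\mathcal K$. It is analytic on $\mathbb C\setminus[0,\infty)$ and locally $\gamma$-Hölder on $\Omega$.*

*Proof.* Multiplication by $u$ maps $X$ boundedly into $L^2_{s_1}$. By Cauchy–Schwarz,

$$\|u\varphi\|_2+\|w^\gamma u\varphi\|_1\le C\|\varphi\|_X. \tag{4}$$

We also have

$$|e_\xi(x)-e_\eta(x)|\le2|\xi-\eta|^\gamma w(x)^\gamma. \tag{5}$$

By (4) and (5), the rank-one operators

$$E(\xi)\varphi=\frac1{2\pi}\,\widehat{u\varphi}(\xi)\,e_\xi$$

form a bounded, $\gamma$-Hölder family in $\mathcal K$. For $k\in\mathbb C\setminus[0,\infty)$, Fourier inversion gives

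$$T_k=\int_0^\infty\frac{E(\xi)}{\xi-k}\,d\xi. \tag{6}$$

For $N\ge2|k|$, the part of (6) over $[N,\infty)$ has norm at most $CN^{-1/2}$ from $X$ to $L^\infty$, by Cauchy–Schwarz, Plancherel and (4). So the integral converges in $\mathcal K$, locally uniformly in $k$, and is analytic in $k$.

Given $\lambda>0$, choose $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $\lambda$, and write $E=\zeta E+(1-\zeta)E$ in (6). Lemma 1 applies to the first integral, and the second is analytic in a full disc around $\lambda$. Hence $T_k$ extends to the cut from either side as a $\gamma$-Hölder $\mathcal K$-valued function. By (2), the boundary values are $T_{\lambda\pm0i}$. ∎

## 3. The vanishing lemma

The potential does not appear in this lemma.

**Lemma 3.** *Let $f\in L^1\cap L^2$, let $\lambda>0$, and put $\psi_\varepsilon=G_{\lambda+i\varepsilon}*f$. Suppose that, along a sequence of nonzero real numbers $\varepsilon\to0$,*

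$$\psi_\varepsilon\to\varphi\ \text{ a.e.},\qquad r_\varepsilon:=\operatorname{Im}(\psi_\varepsilon\bar f)\to0\ \text{ in }L^1. \tag{7}$$

*Then $\varphi=0$.*

*Proof.* **Step 1: the Fourier transform of $|\psi_\varepsilon|^2$.** Write $k=\lambda+i\varepsilon$ and $\psi=\psi_\varepsilon\in L^2$. Then $\hat\psi=0$ for $\xi<0$, and $\hat f=(\xi-k)\hat\psi$ for $\xi>0$. For $h>0$, Plancherel gives

$$2\pi\,\widehat{f\bar\psi}(h)=\int_h^\infty(\xi-k)\,\hat\psi(\xi)\overline{\hat\psi(\xi-h)}\,d\xi,$$

$$2\pi\,\widehat{\psi\bar f}(h)=\int_h^\infty(\xi-h-\bar k)\,\hat\psi(\xi)\overline{\hat\psi(\xi-h)}\,d\xi+\int_0^h\hat\psi(\xi)\overline{\hat f(\xi-h)}\,d\xi.$$

Subtract these and divide by $2\pi(h-2i\varepsilon)$. The result is

$$\widehat{|\psi_\varepsilon|^2}(h)-\frac{2\,\widehat{r_\varepsilon}(h)}{2\varepsilon+ih}
=A_\varepsilon(h):=\frac1{2\pi(h-2i\varepsilon)}\int_0^h\frac{\hat f(\xi)\overline{\hat f(\xi-h)}}{\xi-\lambda-i\varepsilon}\,d\xi. \tag{8}$$

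The factor $1/(2\varepsilon+ih)$ is the Fourier transform of $\theta_\varepsilon(x)=\operatorname{sgn}(\varepsilon)e^{-2\varepsilon x}\mathbf 1_{\varepsilon x>0}$. So the left side of (8) is the Fourier transform of the real, integrable function

$$q_\varepsilon=|\psi_\varepsilon|^2-2\,\theta_\varepsilon*r_\varepsilon.$$

Since $|\theta_\varepsilon|\le1$, hypothesis (7) shows that $q_\varepsilon-|\psi_\varepsilon|^2\to0$ uniformly.

**Step 2: averaging over small $h$.** The Fejér kernel

$$F(x)=2\int_0^1(1-t)\cos(tx)\,dt=\frac{2(1-\cos x)}{x^2}$$

is continuous, nonnegative and integrable, and $F(0)=1$. For $a>0$, Fatou's lemma, Fubini's theorem and (8) give

$$\int F(ax)|\varphi|^2dx\le\liminf_{\varepsilon\to0}\int F(ax)\,q_\varepsilon\,dx
=\liminf_{\varepsilon\to0}\ 2\operatorname{Re}\int_0^1(1-t)A_\varepsilon(at)\,dt. \tag{9}$$

Up to this point $\lambda$ could have been any real number.

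**Step 3: the sign.** For $0<h\le\lambda/2$ we have $|A_\varepsilon(h)|\le\|f\|_1^2/(\pi\lambda)$ and $A_\varepsilon(h)\to A_0(h)$, where $A_0$ is the right side of (8) at $\varepsilon=0$. So for $a\le\lambda/2$, the right side of (9) equals $2\operatorname{Re}\int_0^1(1-t)A_0(at)\,dt$.

Since $\hat f$ is continuous, $A_0(h)\to-|\hat f(0)|^2/(2\pi\lambda)$ as $h\downarrow0$. Let $a\downarrow0$ and apply Fatou's lemma again:

$$\int|\varphi|^2dx\le-\frac{|\hat f(0)|^2}{2\pi\lambda}\le0.\qquad∎$$

## 4. Proof of Theorem A

Suppose that $\varphi\in X$ and $\varphi=T_k\varphi$. Put $f=u\varphi$, which lies in $L^1_\gamma\cap L^2$ by (4).

If $k\in\rho(L_u)$, then $\hat\varphi=\mathbf 1_{\xi>0}\hat f/(\xi-k)$. Thus $\varphi\in H^1\cap\mathbb H^+$ and $(L_u-k)\varphi=0$, so $\varphi=0$.

If $k=\lambda\pm0i$, then Lemma 2 shows that $\psi_\varepsilon=T_{\lambda+i\varepsilon}\varphi\to\varphi$ in $Y$ as $\varepsilon\to0^\pm$. Therefore $\psi_\varepsilon\bar f\to u|\varphi|^2$ in $L^1$. The limit is real, so (7) holds and Lemma 3 gives $\varphi=0$.

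In both cases $I-T_k$ is injective on $X$. By Lemma 2 and the Fredholm alternative it is invertible. The unique solutions of (3) are

$$m_1(k)=(I-T_k)^{-1}1,\qquad m_e(\lambda\pm0i)=(I-T_{\lambda\pm0i})^{-1}e_\lambda.$$

They are bounded by (2), (3) and (4). Inversion is analytic, and hence locally Lipschitz, on the set of invertible operators. The analyticity and Hölder continuity therefore follow from Lemma 2 and (5). ∎

**Remark (the differential equations).** For $f\in L^1\cap L^2$, the function $\psi=G_k*f$ solves $-i\psi'-k\psi=C_+f$. This is clear off the cut, and it passes to the cut by bounded convergence. By (1) and the Riemann–Lebesgue lemma, $\psi$ vanishes at $\mp\infty$ when $k=\lambda\pm0i$. Off the cut it vanishes at both ends. No nonzero multiple of $e^{ikx}$ has the corresponding property. So, in $X$, the equations (3) are equivalent to

$$-im_1'-C_+(um_1)=k(m_1-1),\qquad -im_e'-C_+(um_e)=\lambda m_e,$$

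with $m_1-1$ and $m_e-e_\lambda$ vanishing at those ends.

## 5. Supplement: the threshold $k=0$

Wu's analysis at $k=0$ rests on seven further lemmas [12, Lemmas 5.1–5.7]. Lemma 1 and inequality (9) replace them, at the cost of one short iteration.

We use Wu's regularization. Let $\chi$ be a smooth complex function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\operatorname{Im}\int_1^2\chi(\xi)\xi^{-1}d\xi\ne0$. For $k\in\Omega$, taking boundary values on the cut, put

$$l(k)=\frac1{2\pi}\int_0^\infty\frac{\chi(\xi)}{\xi-k}\,d\xi,\qquad T_k^0\varphi=T_k\varphi-l(k)\int u\varphi.$$

Put $T_0^0\varphi=G_0^0*(u\varphi)$, where $G_0^0(x)=\frac1{2\pi}\int_0^\infty(e^{ix\xi}-\chi(\xi))\,\xi^{-1}d\xi$. The scattering coefficients are

$$\beta(\lambda)=i\int u\,m_1(\lambda+0i)\,\overline{e_\lambda},\qquad \Gamma(\lambda)=1+i\int u\,m_e(\lambda+0i)\,\overline{e_\lambda}.$$

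We define $\log k$ with $0\le\arg k\le2\pi$. Error terms for functions are measured in $X$.

**Theorem B** (Wu [12, §5]). *The operator $I-T_k^0$ is invertible on $X$ for all small $k\in\Omega\cup\{0\}$. Let $S_k$ be its inverse, $n=S_01$, and $c=\int un$. Then*

$$S_k1=n+O(|k|^\gamma),\qquad S_{\lambda\pm0i}\,e_\lambda=n+O(\lambda^\gamma).$$

*All small $k\in\mathbb C\setminus[0,\infty)$ belong to $\rho(L_u)$. As $k\to0$ and $\lambda\downarrow0$:*

* *if $c\ne0$, then $m_1(k)=\dfrac{2\pi n}{c\log k}+O(|\log k|^{-2})$ and $\beta(\lambda)=\dfrac{2\pi i}{\log\lambda}+O(|\log\lambda|^{-2})$;*
* *if $c=0$, then $m_1(k)=n+O(|k|^\gamma|\log k|)$ and $\beta(\lambda)=O(\lambda^\gamma)$.*

*In both cases, $m_e(\lambda\pm0i)-m_1(\lambda\pm0i)$ and $\Gamma(\lambda)-1-\beta(\lambda)$ are $O(\lambda^\gamma|\log\lambda|)$.*

*Proof.* **Step 1: continuity at $0$.** By (6), for $k\in\mathbb C\setminus[0,\infty)$,

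$$T_k^0=\int_0^2\frac{\chi(\xi)\,(E(\xi)-E(0))}{\xi-k}\,d\xi+\int_1^\infty\frac{(1-\chi(\xi))E(\xi)}{\xi-k}\,d\xi.$$

The formula also holds at $k=0$. Use Fubini for the first term, justified by (4) and (5), and Plancherel for the second.

The second term is analytic near $0$. The numerator of the first, extended by zero, is $\gamma$-Hölder on $\mathbb R$, so Lemma 1 applies. Dominated convergence along $k=\pm i\varepsilon$ identifies both limits at $0$ with $T_0^0$. Hence $T_0^0\in\mathcal K$ and

$$\|T_k^0-T_0^0\|_{X\to Y}=O(|k|^\gamma). \tag{10}$$

**Step 2: injectivity of $I-T_0^0$.** Let $\varphi=T_0^0\varphi$ and $f=u\varphi$. By (4) and (10), $(T_k^0\varphi)\bar f\to u|\varphi|^2$ in $L^1$ as $k\to0$. For $k<0$, the number $\int(G_k*f)\bar f$ is real by Plancherel, so

$$\operatorname{Im}\int(T_k^0\varphi)\bar f=-|\hat f(0)|^2\operatorname{Im}l(k).$$

Let $k\uparrow0$. The condition on $\chi$ gives $\hat f(0)=0$, as in [12]. Consequently $G_{i\varepsilon}*f=T^0_{i\varepsilon}\varphi$. So (7), and therefore (9), holds with $\lambda=0$.

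Suppose that $f\in L^1_\alpha$ for some $0<\alpha\le1$. Then $|\hat f(\xi)|\le C|\xi|^\alpha$, and so $|A_\varepsilon(h)|\le Ch^{2\alpha-1}$ uniformly in $\varepsilon$. Taking $a=1/R$ in (9) gives

$$\int_{|x|\le R}|\varphi|^2\le CR^{1-2\alpha}. \tag{11}$$

By Cauchy–Schwarz, $\int_{R/2\le|x|\le R}|f|\le CR^{1/2-s-\alpha}$. Since $\gamma<s-\frac12$, summing over dyadic $R\ge1$ gives $f\in L^1_{\alpha+\gamma}$.

Starting from $\alpha=\gamma$, we reach $f\in L^1_1$ in finitely many steps. Then (11) with $\alpha=1$ and $R\to\infty$ gives $\varphi=0$. The claims about $S_k$ now follow from the Fredholm alternative, (10) and (5).

**Step 3: the rank-one correction.** Put $n_k=S_k1$, $c_k=\int un_k=c+O(|k|^\gamma)$, and $d_k=1-l(k)c_k$. Since $l(k)=-\frac1{2\pi}\log k+O(1)$,

$$d_k=\frac{c\log k}{2\pi}+O(1)\quad\text{if }c\ne0,\qquad d_k=1+O(|k|^\gamma|\log k|)\quad\text{if }c=0.$$

In both cases $|d_k|\ge\frac12$ for small $k$. The equation $(I-T_k)\varphi=g$ is equivalent to $\varphi=S_kg+l(k)(\int u\varphi)\,n_k$. Its unique solution is

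$$(I-T_k)^{-1}g=S_kg+\frac{l(k)}{d_k}\Big(\int u\,S_kg\Big)n_k. \tag{12}$$

The spectrum of $L_u$ outside $[0,\infty)$ consists of eigenvalues, and an eigenfunction lies in $H^1\subset X$ and solves $\varphi=T_k\varphi$. So all small $k\in\mathbb C\setminus[0,\infty)$ belong to $\rho(L_u)$.

Taking $g=1$ in (12) gives $m_1(k)=n_k/d_k$. By (4) and (5), $\beta(\lambda)=ic_k/d_k+O(\lambda^\gamma)$ at $k=\lambda+0i$. These two formulas give the stated expansions of $m_1$ and $\beta$.

Finally, (12) shows that $\|(I-T_k)^{-1}\|=O(|\log k|)$. Hence

$$m_e(\lambda\pm0i)-m_1(\lambda\pm0i)=(I-T_{\lambda\pm0i})^{-1}(e_\lambda-1)=O(\lambda^\gamma|\log\lambda|).$$

By (4), the same bound holds for $\Gamma-1-\beta$. ∎
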